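\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of non-vanishing with angular restrictions]{A short proof of non-vanishing in toroidal families with angular restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berta and zur Verth proved that a positive proportion of the characters $\chi$ modulo a large prime satisfy $L(\chi^a,\frac12)L(\chi^b,\frac12)\neq0$ and have their Gauss sum in a prescribed arc. We give a short proof. Averaging the mollifier over several lengths makes the critical range of the approximate functional equation small in mean square, and the P\'olya--Vinogradov method then suffices. No monodromy groups and no fourth moment of $L$-functions are needed.
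\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a,b$ be non-zero integers and let $\chi$ range over the Dirichlet characters modulo a large prime $q$. The products $L(\chi^a,\frac12)L(\chi^b,\frac12)$ form a \emph{toroidal family} in the sense of Fouvry, Kowalski and Michel \cite{FKM24}, who evaluated their mean and deduced that $\gg q/(\log q)^4$ of them are non-zero. Berta and zur Verth \cite{BV} removed the logarithms, even under a constraint on the angle $\theta(\chi)\in(-\pi,\pi]$. For non-trivial $\chi$ this angle is given by
\[
e^{i\theta(\chi)}=\varepsilon(\chi),\qquad\text{where}\qquad
\varepsilon(\chi)=\frac1{q^{1/2}}\sum_{x\in\FF_q^\times}\chi(x)e^{2\pi ix/q}.
\]
The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[\cite{BV}, Theorem 1.1]\label{thm:main}
Fix non-zero integers $a,b$ and an interval $I\subset(-\pi,\pi]$ of positive length. Denote by $E(a,b;q,I)$ the number of non-trivial characters $\chi\mods q$ with
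\[
L(\chi^a,\tfrac12)L(\chi^b,\tfrac12)\neq0\qquad\text{and}\qquad\theta(\chi)\in I.
\]
There is $C(a,b,I)>0$ such that $E(a,b;q,I)\geq C(a,b,I)(q-1)$ for all sufficiently large primes $q$.
\end{thm}

The proof in \cite{BV} evaluates, with a power saving, the moments twisted by $\chi(l_1^al_2^b)\varepsilon(\chi)^k$. The critical terms are sums of trace functions $K(m^an^b)$ with $m$ and $n$ both close to $q^{1/2}$, where completion gives nothing. They are handled by the bilinear estimates of Fouvry, Kowalski, Michel and Sawin \cite{FKMS25}, Katz's classification of hypergeometric monodromy groups and an analysis of exceptional triples $(a,b,k)$. An adaptation of \cite{FKM24} and the mollified fourth moment of Zacharias \cite{Zac} complete the argument.

We use none of these results. Instead we choose the mollifier so that the critical terms may be discarded. To state this precisely, let $\EE$ be the average over the $(q-1)/2$ even characters modulo $q$. Every function $F$ of an even character has a unique expansion $F(\chi)=\sum_{1\leq u<q/2}\widehat F(u)\chi(u)$, and we put
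\[
\|F\|_p=(\EE|F|^p)^{1/p},\qquad \|F\|_*=\sum_{1\leq u<q/2}|\widehat F(u)|.
\]

\begin{thm}\label{thm:dec}
Let $J\geq1$ be an integer, let $\delta=4^{-J-2}$ and let $q$ be a prime, large in terms of $J$. There are functions $M,B,R,D$ on the even characters modulo $q$ such that
\begin{equation}\label{eq:dec}
L(\chi,\tfrac12)M(\chi)=B(\chi)+R(\chi)+\varepsilon(\chi)D(\chi)+O(q^{-10})
\end{equation}
for all non-trivial even $\chi$, with the following properties.
\begin{enumerate}
\item $\widehat B(n)$ is supported on $n\leq q^{1/2-\delta}$ and $\widehat R(n)$ on $1<n\leq q^{3/4}$. Both are $O(\tau(n)n^{-1/2})$, and $\widehat B(1)\to1$ as $q\to\infty$.
\item $\|B\|_*+\|D\|_*\ll q^{1/4-\delta/3}$ and $\|B\|_4+\|D\|_4\ll\delta^{-4}$.
\item $\|R\|_2\ll J^{-1/2}$.
\end{enumerate}
Here $\tau$ is the divisor function and all implied constants are absolute.
\end{thm}

\begin{rem}
Besides the approximate functional equation we quote two classical results: the mean square of Selberg's sieve weights \eqref{eq:graham}, and square-root cancellation in complete sums of non-degenerate Laurent polynomials (Theorem \ref{thm:AS}), which rests on Deligne's work.
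\end{rem}

\begin{rem}
The power-saving asymptotic formula for twisted moments in \cite{BV}, Theorem 1.2, is bypassed and not reproved. The method of \cite{BV} also gives a better value of $C(a,b,I)$ for short intervals, quadratic in the length $|I|$. Ours gives $\exp(-O_{a,b}(|I|^{-8}))$.
\end{rem}

Angular restrictions appear earlier in work of Hough \cite{Hou} on large central values, and of Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFKMMS} on twists of a cusp form. For the single value $L(\chi,\frac12)$, Earnst \cite{Ear} obtains a positive proportion even when $I$ shrinks like a small power of $q$. Like us he unbalances the approximate functional equation, but he then bounds the critical terms by the automorphic estimates of \cite{FKM14}. Cubic toroidal moments are studied in \cite{FKMS26}, again by means of \cite{FKMS25}.

The idea behind Theorem \ref{thm:dec} is as follows. With a mollifier of length $z$, the critical terms are those with $n=q^{1/2}z^{O(1)}$. They occupy $O(\log z)$ dyadic intervals, and each interval has mean square $O(1/\log z)$. So the critical part is bounded in mean square, whatever $z$ is. Moreover, the critical parts belonging to very different values of $\log z$ are almost orthogonal, since one lives on a small fraction of the range of the other. An average of $J$ of them therefore has norm $O(J^{-1/2})$. This is an arithmetic form of the logarithmic cut-off trick from potential theory in the plane. The sections are arranged as follows.
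\begin{itemize}
\item In Section \ref{s:afe} we prove Theorem \ref{thm:dec}.
\item In Section \ref{s:gauss} we show by completion that products of Gauss sums do not correlate with the terms that remain.
\item In Section \ref{s:k0} we treat the one term that carries no Gauss sum.
\item In Section \ref{s:nv} we deduce Theorem \ref{thm:main}. Three values of $k$ are degenerate, and we use a test function whose Fourier series omits them.
\end{itemize}

\subsection*{Notation}
All characters are even from now on, so that $\EE\chi(u)=\mathbf 1_{u\equiv\pm1\mods q}$ and $\|F\|_2^2=\sum_u|\widehat F(u)|^2$. For the trivial character $\chi_0$ we have $\varepsilon(\chi_0)=-q^{-1/2}$, and we set $\theta(\chi_0)=0$. For $a\geq1$ we write $F^{[a]}(\chi)=F(\chi^a)$. The inequalities
\[
|F|\leq\|F\|_*,\quad \|FF'\|_*\leq\|F\|_*\|F'\|_*,\quad
\|F^{[a]}\|_*\leq\|F\|_*,\quad \|F^{[a]}\|_p\leq a^{1/p}\|F\|_p
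\]
are used without comment. The last one holds because $\chi\mapsto\chi^a$ is at most $a$-to-one. We put $e_q(x)=e^{2\pi ix/q}$. The prime $q$ is always large in terms of the fixed parameters, and $o(1)$ refers to $q\to\infty$.

\section{The approximate functional equation}\label{s:afe}

In this section we prove Theorem \ref{thm:dec}. The coefficients of a mollified $L$-function are truncated divisor sums, so we begin with these. Let
\[
\Lambda_w(n)=\sum_{l\mid n,\ l\leq w}\mu(l)\log(w/l).
\]
Graham \cite{Gra}, refining work of Selberg and of Barban and Vehov, proved that
\begin{equation}\label{eq:graham}
\sum_{n\leq N}\Lambda_w(n)^2=N\log w+O(N)\qquad(1\leq w\leq N).
\end{equation}

\begin{lem}\label{lem:sieve}
Let $2\leq z=q^\alpha\leq q$. For each $n\geq1$ let $f_n$ be a smooth function on $\RR$ supported in $[-1,1]$, with $f_n^{(j)}\ll1$ for $0\leq j\leq6$, uniformly in $n$. Put
\[
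c(n)=\sum_{l\mid n}\mu(l)f_n\Big(\frac{\log l}{\log z}\Big).
\]
Then
\begin{align}
\sum_{n\leq N}|c(n)|^2&\ll\frac N{\log z}&&\text{if }N\geq z,\label{eq:L2}\\
\Big\|\sum_{n\leq N}\frac{c(n)\chi(n)}{n^{1/2}}\Big\|_4&\ll\alpha^{-4}&&\text{if }N\leq q^{1/2}/2.\label{eq:L4}
\end{align}
\end{lem}

\begin{proof}
For $u\geq0$ Taylor's formula gives $f_n(u)=\int_0^1f_n''(v)\max(v-u,0)\dd v$. Hence $c(n)\ll(\log z)^{-1}\int_0^1|\Lambda_{z^v}(n)|\dd v$, and \eqref{eq:L2} follows from Cauchy--Schwarz and \eqref{eq:graham}.

For \eqref{eq:L4} we use the Fourier expansion of smooth sieve weights, as in Green and Tao \cite{GT}, Appendix D. Write $f_n(u)=\int_\RR h_n(\xi)e^{i\xi u}\dd\xi$, where $h_n(\xi)\ll(1+|\xi|)^{-6}$. Then
\begin{equation}\label{eq:fourier}
c(n)=\int_\RR h_n(\xi)\prod_{p\mid n}\big(1-p^{i\xi/\log z}\big)\dd\xi.
\end{equation}
Fix $\xi$ and put $y=z^{1/(1+|\xi|)}$. The product is bounded in absolute value by the multiplicative function $g(n)=\prod_{p\mid n}\min(2,\log p/\log y)$. By Mertens' estimates,
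\[
\sum_{p\leq q}\frac{g(p)^2}p\leq\sum_{p\leq y}\frac{\log p}{p\log y}+\sum_{y<p\leq q}\frac4p\leq4\log\frac{1+|\xi|}\alpha+O(1).
\]
Let $|\gamma(n)|\leq g(n)$. Since $N^2<q/2$, squaring and using orthogonality gives
\[
\Big\|\sum_{n\leq N}\frac{\gamma(n)\chi(n)}{n^{1/2}}\Big\|_4^4
\leq\sum_{n\leq q}\frac{(g*g)(n)^2}n
\leq\prod_{p\leq q}\Big(1+\frac{4g(p)^2}p+O\Big(\frac1{p^2}\Big)\Big)
\ll\Big(\frac{1+|\xi|}\alpha\Big)^{16}.
\]
By \eqref{eq:fourier} and Minkowski's inequality, the norm in \eqref{eq:L4} is therefore $\ll\alpha^{-4}\int_\RR(1+|\xi|)^{-2}\dd\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
For non-trivial even $\chi$ and any $T>0$, the approximate functional equation (\cite{IK}, Theorem 5.3) reads
\begin{equation}\label{eq:afe}
L(\chi,\tfrac12)=\sum_{m\geq1}\frac{\chi(m)}{m^{1/2}}V\Big(\frac m{Tq^{1/2}}\Big)
+\varepsilon(\chi)\sum_{m\geq1}\frac{\bar\chi(m)}{m^{1/2}}V\Big(\frac{mT}{q^{1/2}}\Big),
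\end{equation}
where $V(y)=\Gamma(\frac14)^{-1}\int_{\pi y^2}^\infty e^{-u}u^{-3/4}\dd u$. The function $V$ is continuous and decreasing on $[0,\infty)$, with $V(0)=1$ and $0<V(y)\ll e^{-y}$.

Fix a smooth real function $P$ supported in $[-1,1]$ with $P(0)=1$, and a smooth function $\rho\geq0$ supported in $[3,4]$ with integral $1$.

\emph{Step 1: one length.} Let $z=q^\alpha$ with $\delta\leq\alpha\leq1/64$. We take a mollifier of the usual shape (compare \cite{IS}),
\[
M_z(\chi)=\sum_{l\leq z}\frac{\mu(l)\chi(l)}{l^{1/2}}P\Big(\frac{\log l}{\log z}\Big).
\]
Putting $T=z^t$ in \eqref{eq:afe} and integrating against $\rho(t)$, we get $L(\chi,\frac12)=A_+(\chi)+\varepsilon(\chi)\overline{A_-(\chi)}$, where
\[
A_\pm(\chi)=\sum_{m\geq1}\frac{\chi(m)}{m^{1/2}}W_\pm(m),\qquad
W_\pm(y)=\int_\RR\rho(t)V\Big(\frac y{q^{1/2}z^{\pm t}}\Big)\dd t.
\]
We have $A_\pm M_z=\sum_nc_z^\pm(n)\chi(n)n^{-1/2}$, where $c_z^\pm(n)$ is the divisor sum of Lemma \ref{lem:sieve} formed with
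\[
f_n(u)=P(u)W_\pm(nz^{-u})=P(u)\int_\RR\rho(t\mp u)V\Big(\frac n{q^{1/2}z^{\pm t}}\Big)\dd t.
\]
In the last expression derivatives in $u$ fall only on $P$ and $\rho$. So the lemma applies with absolute constants. Moreover $c_z^\pm(n)\ll\tau(n)$ and $c_z^+(1)=W_+(1)=1+o(1)$. Define
\begin{gather*}
B_z(\chi)=\sum_{n\leq q^{1/2}/z}\frac{c_z^+(n)\chi(n)}{n^{1/2}},\qquad
R_z(\chi)=\sum_{q^{1/2}/z<n\leq q^{1/2}z^6}\frac{c_z^+(n)\chi(n)}{n^{1/2}},\\
D_z(\chi)=M_z(\chi)\sum_{m\leq q^{1/2}/z^2}\frac{\bar\chi(m)}{m^{1/2}}W_-(m).
\end{gather*}
Since $W_+(m)\ll\exp(-m/(q^{1/2}z^4))$ and $W_-(m)\ll\exp(-mz^3/q^{1/2})$, the omitted tails are $\ll q^{O(1)}e^{-z}\ll q^{-10}$. Thus $M_z,B_z,R_z,D_z$ satisfy \eqref{eq:dec}, and they clearly satisfy (1). Trivial estimates give
\[
\|B_z\|_*+\|D_z\|_*\ll q^{1/4}z^{-1/2}\log q\ll q^{1/4-\delta/3}.
\]
As $|\overline{A_-}M_z|=|A_-M_z|$, the decay of $W_-$ also shows that for every even $\chi$
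\[
|D_z(\chi)|=\Big|\sum_{n\leq q^{1/2}/z}\frac{c_z^-(n)\chi(n)}{n^{1/2}}\Big|+O(q^{-10}).
\]
Hence $\|B_z\|_4+\|D_z\|_4\ll\delta^{-4}$ by \eqref{eq:L4}, and (2) holds too.

\emph{Step 2: averaging over lengths.} For $1\leq j\leq J$ let $z_j=q^{\alpha_j}$ with $\alpha_j=4^{-j-2}$. Put $M=J^{-1}\sum_jM_{z_j}$, and define $B,R,D$ in the same way. Then \eqref{eq:dec}, (1) and (2) are preserved, and it remains to prove (3).

Let $i\leq j$. The range of summation of $R_{z_j}$ lies inside that of $R_{z_i}$. It is covered by $O(\log z_j)$ intervals $(N,2N]$ with $N\geq q^{1/2}/z_j\geq z_i$. On each of them, Cauchy--Schwarz and \eqref{eq:L2} give
\[
\sum_{N<n\leq2N}\frac{|c_{z_i}^+(n)c_{z_j}^+(n)|}n\ll\frac1{(\log z_i\log z_j)^{1/2}}.
\]
By orthogonality, $\EE(R_{z_i}\overline{R_{z_j}})\ll(\log z_j/\log z_i)^{1/2}=2^{i-j}$. Therefore
\[
\|R\|_2^2\ll\frac1{J^2}\sum_{1\leq i\leq j\leq J}2^{i-j}\ll\frac1J.\qedhere
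\]
\end{proof}

\section{Gauss sums and the P\'olya--Vinogradov method}\label{s:gauss}

In this section we bound averages against a product of Gauss sums. For a Laurent polynomial $f\in\FF_q[x_1^{\pm1},\dots,x_r^{\pm1}]$, let $\Delta\subset\RR^r$ be the convex hull of the origin and the exponents occurring in $f$. For a face $\sigma$ of $\Delta$, let $f_\sigma$ be the sum of the terms of $f$ with exponent in $\sigma$. One calls $f$ \emph{non-degenerate} if, for each face $\sigma$ not containing the origin, $f_\sigma$ has no critical point in $(\overline{\FF}_q^\times)^r$.

\begin{thm}[Adolphson--Sperber \cite{AS}, Denef--Loeser \cite{DL}]\label{thm:AS}
If $f$ is non-degenerate and $\dim\Delta=r$, then
\[
\Big|\sum_{x\in(\FF_q^\times)^r}e_q(f(x))\Big|\leq r!\operatorname{Vol}(\Delta)\,q^{r/2}.
\]
\end{thm}

A face $\sigma$ not containing the origin lies in a hyperplane $\sum_iw_i\nu_i=w$ with integers $w_i$ and $w\neq0$, so that $\sum_iw_ix_i\partial_if_\sigma=wf_\sigma$. For $q$ large in terms of $\Delta$, every critical point of $f_\sigma$ is thus a zero of $f_\sigma$. To prove non-degeneracy it then suffices to show that \emph{no non-empty subsum of the terms of $f$ vanishes at one of its critical points in $(\overline{\FF}_q^\times)^r$}.

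\begin{lem}\label{lem:K}
Let $r\geq2$ and $b\geq1$ be integers, and let $d_1,\dots,d_r$ be non-zero integers with sum $s+1$. Write $x^d=x_1^{d_1}\cdots x_r^{d_r}$ and
\[
K(u)=\frac1{q^{r/2}}\sum_{x\in(\FF_q^\times)^r}e_q(x_1+\dots+x_r+ux^d)\qquad(u\in\FF_q^\times).
\]
\begin{enumerate}
\item If $s\neq0$, then $K(u)\ll1$.
\item If $s+b\neq0$, then for distinct $u,v\in\FF_q^\times$ and all $h\in\FF_q$,
\[
\sum_{n\in\FF_q^\times}K(un^b)\overline{K(vn^b)}e_q(hn)\ll q^{1/2}.
\]
\end{enumerate}
The implied constants depend only on $b$ and $d_1,\dots,d_r$.
\end{lem}

\begin{proof}
We apply Theorem \ref{thm:AS}, in $r$ and $2r+1$ variables respectively, to
\[
\sum_ix_i+ux^d\qquad\text{and}\qquad\sum_ix_i+un^bx^d-\sum_iy_i-vn^by^d+hn.
\]
In both cases $\Delta$ has full dimension. Suppose that a non-empty subsum $g$ vanishes at one of its critical points. By the \emph{value} of a term we mean its value at this point if it occurs in $g$, and $0$ otherwise. The values are not all zero.

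(1) Let $X_i,U$ be the values of $x_i,ux^d$. The equations $x_i\partial_ig=0$ say that $X_i=-d_iU$. Hence $0=g=-sU$. So all values vanish, a contradiction.

(2) Let $X_i,U,Y_i,U',S$ be the values of $x_i,un^bx^d,y_i,vn^by^d,hn$. The equations for a critical point are
\[
X_i=-d_iU,\qquad Y_i=-d_iU',\qquad S=-b(U-U').
\]
Hence $0=g=-(s+b)(U-U')$, and $U=U'$. If $U=0$, all values vanish. If $U\neq0$, then $X_i=Y_i\neq0$, so $x_i=y_i$ for all $i$, and $U=U'$ forces $u=v$. Both cases are impossible.
\end{proof}

The passage from complete sums to bilinear forms is the standard one; compare \cite{FKM14}, Theorem 1.17.

\begin{prop}\label{prop:gauss}
Let $d_1,\dots,d_{r-1}$ be non-zero integers with sum $s\neq0$, and let $b\geq1$ be an integer. Suppose that $|G|\leq1$ and that $G(\chi)=\prod_{i<r}\varepsilon(\chi^{d_i})$ for $\chi\neq\chi_0$. Then for every function $F$,
\begin{equation}\label{eq:linear}
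\EE(GF)\ll q^{-1/2}\|F\|_*.
\end{equation}
If moreover $s+b\neq0$ and $\widehat H$ is supported on $n\leq q^{3/4}$, then
\begin{equation}\label{eq:bilinear}
\EE(GFH^{[b]})\ll\|H\|_2\big(q^{-1/8}\|F\|_2+q^{-1/4}(\log q)^{1/2}\|F\|_*\big).
\end{equation}
The implied constants depend only on $b$ and $d_1,\dots,d_{r-1}$.
\end{prop}

\begin{proof}
A bounded change in $G(\chi_0)$ alters the two averages by $O(q^{-1}\|F\|_*)$ and $O(q^{-1/2}\|F\|_*\|H\|_2)$ respectively, which is acceptable. Since $\varepsilon(\chi)\varepsilon(\bar\chi)=1$ for even $\chi\neq\chi_0$, we may put $d_r=1$ and assume that $G(\chi)=\varepsilon(\bar\chi)\prod_{i\leq r}\varepsilon(\chi^{d_i})$ for all $\chi$. Opening the Gauss sums, we find for $u\in\FF_q^\times$ that
\[
\EE\big(G(\chi)\chi(u)\big)
=\frac1{q^{(r+1)/2}}\sum_{\substack{x_1,\dots,x_r,y\in\FF_q^\times\\y=\pm ux^d}}e_q(x_1+\dots+x_r+y)
=\frac{K(u)+K(-u)}{q^{1/2}}.
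\]
Now \eqref{eq:linear} follows from Lemma \ref{lem:K}(1). Next,
\[
\EE(GFH^{[b]})=\frac1{q^{1/2}}\sum_\pm\sum_{n\leq q^{3/4}}\widehat H(n)\sum_u\widehat F(u)K(\pm un^b).
\]
By Cauchy--Schwarz in $n$, \eqref{eq:bilinear} follows from
\[
\sum_{u,v}\widehat F(u)\overline{\widehat F(v)}\sum_{n\leq q^{3/4}}K(\pm un^b)\overline{K(\pm vn^b)}
\ll q^{3/4}\|F\|_2^2+q^{1/2}(\log q)\|F\|_*^2.
\]
Here we used Lemma \ref{lem:K}(1) for $u=v$. For $u\neq v$ we completed the sum over $n$ and used Lemma \ref{lem:K}(2).
\end{proof}

\section{The special case $k=0$}\label{s:k0}

When no Gauss sum is present, orthogonality leads to the congruence $m^an^b\equiv\pm1\mods q$. In \cite{FKM24} its small solutions are counted with a theorem of Pierce \cite{Pie}. Any power saving is enough for us. We obtain one by multiplying solutions together until Weil's bound applies, a device familiar from counting small elements of multiplicative subgroups.

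\begin{lem}\label{lem:count}
Let $a,b\geq1$ be integers and $0<\delta\leq1/16$. Put $\kappa=\delta/(a+b)$. Then
\[
\sum_{\substack{m\leq q^{1/2-\delta},\ n<q,\ mn>1\\m^an^b\equiv\pm1\mods q}}\frac1{(mn)^{1/2}}\ll_{a,b,\delta}q^{-\kappa/2}(\log q)^2.
\]
\end{lem}

\begin{proof}
The solutions of $x^ay^b=\pm1$ form a subgroup of $(\FF_q^\times)^2$ of order $O(q)$. It is a union of $O(1)$ cosets of the image of $t\mapsto(t^b,t^{-a})$. By Weil's bound (Theorem \ref{thm:AS} with $r=1$), the sum of $e_q(hx+h'y)$ over each coset is $O(q^{1/2})$ for all $(h,h')\neq(0,0)$ in $\FF_q^2$. Let $Z(T)$ be the number of solutions with $1\leq m,n\leq T$. Completion in both variables gives
\begin{equation}\label{eq:weil}
Z(T)\ll T^2/q+q^{1/2}(\log q)^2\qquad(T<q).
\end{equation}

Suppose that $(q-1)^{1/(a+b)}\leq T\leq q^{(1-\delta)/2}$, and let $j$ be the largest integer with $T^j\leq q^{1-\delta}$. Then $2\leq j<a+b$ and $T^j\geq q^{2(1-\delta)/3}\geq q^{1/2+2\delta}$. The coordinatewise product of $j$ solutions is a solution, so the divisor bound and \eqref{eq:weil} give
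\[
Z(T)^j\leq q^{o(1)}Z(T^j)\ll T^jq^{-\delta+o(1)}.
\]
Thus $Z(T)\ll Tq^{-\kappa}$ in this range.

Split the sum of the lemma into $O((\log q)^2)$ boxes $N_1/2<m\leq N_1$, $N_2/2<n\leq N_2$. Consider a box containing $\nu>0$ terms and put $T=\max(N_1,N_2)$. Since $mn>1$, we have $T^{a+b}\geq q-1$. Each variable determines the other up to $O(1)$ choices, so $\nu\ll\min(N_1,N_2)$. We also have $\nu\ll Tq^{-\kappa}$. For $T\leq q^{(1-\delta)/2}$ this was just proved, and for larger $T$ it follows from $\nu\ll q^{1/2-\delta}\leq Tq^{-\delta/2}$. The geometric mean of the two bounds is $(N_1N_2)^{1/2}q^{-\kappa/2}$, so the box contributes $O(q^{-\kappa/2})$.
\end{proof}

\section{Mollifiers and non-vanishing}\label{s:nv}

We now deduce Theorem \ref{thm:main}. As $L(\bar\chi,\frac12)=\overline{L(\chi,\frac12)}$, the number $E(a,b;q,I)$ does not depend on the signs of $a$ and $b$, and we assume $a,b\geq1$.

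Let $\delta,B,R,D$ be given by Theorem \ref{thm:dec} for an integer $J$ to be chosen below. Let $B',R',D'$ be given by the same theorem for $J=1$. Put
\[
H=B'+R',\qquad X=(B+\varepsilon D)^{[a]},\qquad Y=(H+\varepsilon D')^{[b]}.
\]
Thus $X+R^{[a]}$ and $Y$ are the mollified values of $L(\chi^a,\frac12)$ and $L(\chi^b,\frac12)$. With constants depending only on $a$ and $b$, we have
\begin{equation}\label{eq:norms}
\|X\|_4\ll\delta^{-4},\qquad\|R^{[a]}\|_2\ll J^{-1/2},\qquad\|H\|_2+\|Y\|_2\ll1.
\end{equation}

\begin{prop}\label{prop:moment}
For fixed $J$ and any fixed integer $k\notin\{-a,-b,-a-b\}$,
\[
\EE(e^{ik\theta}XY)=\mathbf 1_{k=0}+o(1).
\]
\end{prop}

\begin{proof}
For $\chi\neq\chi_0$, the number $e^{ik\theta(\chi)}$ equals $\varepsilon(\chi)^k$ if $k\geq0$ and $\varepsilon(\chi^{-1})^{-k}$ if $k<0$. So it is a product of Gauss sums whose exponents add up to $k$. We expand
\[
XY=\varepsilon^{[b]}B^{[a]}D'^{[b]}+\varepsilon^{[a]}\varepsilon^{[b]}D^{[a]}D'^{[b]}+\varepsilon^{[a]}D^{[a]}H^{[b]}+B^{[a]}H^{[b]}
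\]
and use Proposition \ref{prop:gauss} together with Theorem \ref{thm:dec}(2).

To the first two terms we apply \eqref{eq:linear}, with $s=k+b$ and $s=k+a+b$. They contribute $O(q^{-2\delta/3})$. To the third term we apply \eqref{eq:bilinear} with $s=k+a$ and $F=D^{[a]}$. If $k\neq0$, we apply it also to the fourth, with $s=k$ and $F=B^{[a]}$. In both cases $s$ and $s+b$ are non-zero, and the contribution is
\[
\ll\delta^{-4}q^{-1/8}+q^{-\delta/3}(\log q)^{1/2}=o(1).
\]
If $k=0$, the fourth term contributes
\[
\sum_{m^an^b\equiv\pm1\mods q}\widehat B(m)\widehat H(n)=\widehat B(1)\widehat H(1)+o(1)=1+o(1),
\]
by Theorem \ref{thm:dec}(1), the divisor bound and Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a smooth function $\phi_0$ on $\RR/2\pi\ZZ$ with mean $1$, supported in the interior of $I$. Put
\[
\phi=\Big(1+\frac1{ia}\frac{\mathrm d}{\mathrm d\theta}\Big)
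\Big(1+\frac1{ib}\frac{\mathrm d}{\mathrm d\theta}\Big)
\Big(1+\frac1{i(a+b)}\frac{\mathrm d}{\mathrm d\theta}\Big)\phi_0.
\]
The complex-valued function $\phi$ is supported in $I$. Its Fourier series $\sum_k\beta_ke^{ik\theta}$ converges absolutely, with $\beta_0=1$ and $\beta_{-a}=\beta_{-b}=\beta_{-a-b}=0$. For fixed $J$, the averages $\EE(e^{ik\theta}XY)$ are bounded uniformly in $k$ and $q$ by \eqref{eq:norms}. Proposition \ref{prop:moment} and dominated convergence therefore give
\begin{equation}\label{eq:one}
\EE\big(\phi(\theta)XY\big)=1+o(1).
\end{equation}

Let $\mathcal S$ be the set of even characters that are counted by $E(a,b;q,I)$ or satisfy $\chi^{ab}=\chi_0$. Then $|\mathcal S|\leq E(a,b;q,I)+ab$. Suppose that $\chi\notin\mathcal S$ and $\phi(\theta(\chi))\neq0$. Then $\chi^a$ and $\chi^b$ are non-trivial, and one of the two central values vanishes. By \eqref{eq:dec}, one of $X+R^{[a]}$ and $Y$ is $O(q^{-10})$ at $\chi$, while both are trivially $O(q)$. Hence $XY=-R^{[a]}Y+O(q^{-9})$ at $\chi$.

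We insert this in \eqref{eq:one} and apply H\"older's inequality and \eqref{eq:norms}. This gives
\begin{align*}
1+o(1)&\leq\|\phi\|_\infty\big(\|\mathbf 1_{\mathcal S}\|_4\|X\|_4+\|R^{[a]}\|_2\big)\|Y\|_2\\
&\leq c\,\|\phi\|_\infty\bigg(\delta^{-4}\Big(\frac{|\mathcal S|}{q-1}\Big)^{1/4}+J^{-1/2}\bigg),
\end{align*}
where $c$ depends only on $a$ and $b$. Neither $c$ nor $\phi$ depends on $J$, so we may take $J=\lceil4c^2\|\phi\|_\infty^2\rceil$. The term $c\|\phi\|_\infty J^{-1/2}$ is then at most $1/2$. With $\delta=4^{-J-2}$, we conclude that for all large primes $q$
\[
\frac{E(a,b;q,I)}{q-1}\geq\frac{\delta^{16}}{(3c\|\phi\|_\infty)^4}>0.\qedhere
\]
\end{proof}

\end{document}
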